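\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\newtheorem*{conjecture*}{Conjecture}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\w{\omega}
\def\e{\varepsilon}
\def\cR{\mathcal{R}}

\begin{document}

\title[No partially rigid motions in the plane]{A short proof that the planar three-body problem has no partially rigid motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moeckel showed, by a large computer algebra calculation, that a planar motion of three equal masses with one constant mutual distance is a relative equilibrium. We give a short proof which can be checked by hand and which works for any three positive masses. The two remaining distances are first shown to satisfy an algebraic relation. If they vary, the resulting curve can be followed to infinity, where the conservation laws are incompatible with the equation of motion of the rigid pair.
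\end{abstract}

\maketitle

\section{Introduction}
The simplest motions of three gravitating bodies are those of Euler and Lagrange, in which a collinear or equilateral configuration turns uniformly about its center of mass. They are the planar {\em relative equilibria}, the solutions along which no mutual distance changes. Moeckel \cite{M1,M2} asked whether a solution can keep only some of its distances fixed.

\begin{definition*}
A motion of $n$ bodies is {\em partially rigid} if it has both a constant mutual distance and a nonconstant one.
\end{definition*}

In \cite{M1} he excluded, for $n=3,4$ and in every dimension, the motions with exactly one nonconstant distance. In \cite{M2} he stated the general conjecture and established its first case.

\begin{conjecture*}[Moeckel]
For positive masses, no solution of the $n$-body problem in $\R^d$ is partially rigid.
\end{conjecture*}

\begin{theorem*}[Moeckel \cite{M2}]
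The conjecture holds for three equal masses in the plane.
\end{theorem*}

His proof differentiates the constant distance four times and eliminates variables until five polynomials in the other two distances remain, the largest with 4450 terms. Newton polygons, Groebner bases and a case-by-case study of Puiseux series then show that their common zeros are finite in number. For unequal masses he found the elimination infeasible. The purpose of this paper is to give a proof with no machine computation. It makes no use of equal masses, so it settles the conjecture for $n=3$, $d=2$.

\begin{theorem}\label{th_main}
Let $m_1,m_2,m_3$ be any positive masses. If one mutual distance is constant along a solution of the planar three-body problem, then all three are constant, and the solution is a relative equilibrium.
\end{theorem}

The proof has two steps. In Section~\ref{sec_constant} we show that the other two distances satisfy a polynomial equation. The polynomial is never expanded. To see that it is nonzero, we evaluate it at a collinear configuration near a binary collision, where the rigid pair would have to spin faster than the energy allows. In Section~\ref{sec_proof} we continue the solution along this algebraic curve until the moment of inertia becomes infinite. There the conservation laws make the angular velocity and angular acceleration of the pair too small to satisfy Newton's equation.

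The plan of combining the constraint with the two integrals, and then ruling out an algebraic curve by Puiseux series, is that of \cite{M2}, and goes back to \cite{M3,HM}. Comparing orders of magnitude by hand at the ends of a complex curve is the method of Albouy and Kaloshin \cite{AK} for central configurations. In recent work on Saari's conjecture, Zhou \cite{Z} replaces Newton polygons by such a local analysis in the restricted problem, and Mitra and Cao \cite{MC} use the equations of motion on the complex closure of a four-body orbit. The saving here comes from the choice of the test configuration and of the end of the curve, and from keeping the time derivative as an operator along the curve instead of eliminating it. No result of these papers is needed below.

\section{The planar three-body problem in Jacobi coordinates}
Let $q_1,q_2,q_3\in\C$ be the positions and $r_{ij}=|q_i-q_j|$. The gravitational constant is $1$. Solutions are collision-free and defined on an open time interval, so they are real analytic. Put
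$$m=m_1+m_2,\qquad \nu_1=\frac{m_1}{m},\qquad \nu_2=\frac{m_2}{m},\qquad \mu_1=\frac{m_1m_2}{m},\qquad \mu_2=\frac{m\,m_3}{m+m_3}.$$
The Jacobi vectors are $z_1=q_2-q_1$ and $z_2=q_3-\nu_1q_1-\nu_2q_2$, so that $q_3-q_1=z_2+\nu_2z_1$ and $q_3-q_2=z_2-\nu_1z_1$. Subtracting Newton's equation for $q_1$ from that for $q_2$ gives
\begin{equation}\label{eq_newton}
\ddot z_1=-\frac{m z_1}{r_{12}^3}-\frac{m_3(z_2+\nu_2z_1)}{r_{13}^3}+\frac{m_3(z_2-\nu_1z_1)}{r_{23}^3}.
\end{equation}
With $U=\sum_{i<j}m_im_j/r_{ij}$, the angular momentum $c$ and the energy $h$ are the real constants
\begin{equation}\label{eq_integrals}
c=\mu_1\operatorname{Im}(\bar z_1\dot z_1)+\mu_2\operatorname{Im}(\bar z_2\dot z_2),\qquad
h=\tfrac12\mu_1|\dot z_1|^2+\tfrac12\mu_2|\dot z_2|^2-U.
\end{equation}
The moment of inertia $I=\mu_1|z_1|^2+\mu_2|z_2|^2$ satisfies the Lagrange--Jacobi identity $\ddot I=4h+2U$.

\section{Solutions with a constant distance}\label{sec_constant}
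Consider a solution with one constant distance. After relabeling and rescaling, $r_{12}=1$. Write
$$r=r_{13},\qquad s=r_{23},\qquad z_1=e^{i\psi},\qquad \w=\dot\psi,\qquad z_2=(x+iy)z_1,\qquad \rho=|z_2|.$$
In the frame turning with the pair, the three bodies are at $(-\nu_2,0)$, $(\nu_1,0)$ and $(x,y)$. Thus $r^2=(x+\nu_2)^2+y^2$ and $s^2=(x-\nu_1)^2+y^2$, which give
\begin{equation}\label{eq_geometry}
\begin{aligned}
x+\nu_2&=\tfrac12(1+r^2-s^2),\\
4y^2&=2r^2+2s^2-1-(r^2-s^2)^2,\\
\rho^2&=\nu_1r^2+\nu_2s^2-\nu_1\nu_2.
\end{aligned}
\end{equation}
Since $\ddot z_1/z_1=-\w^2+i\dot\w$, the real and imaginary parts of \eqref{eq_newton} divided by $z_1$ are
\begin{align}
\w^2&=W(r,s):=m+\frac{m_3}{2}\left(\frac{1+r^2-s^2}{r^3}+\frac{1+s^2-r^2}{s^3}\right),\label{eq_radial}\\
\dot\w&=m_3\,y\,(s^{-3}-r^{-3}).\label{eq_torque}
\end{align}

\begin{lemma}\label{lem_rho}
If $\rho$ is constant, the solution is a relative equilibrium.
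\end{lemma}
\begin{proof}
In this case $I$ is constant, and hence so is $U$, by the Lagrange--Jacobi identity. Differentiating $\rho^2$ and $U$ gives
$$\nu_1r\dot r+\nu_2s\dot s=0,\qquad \nu_1r^{-2}\dot r+\nu_2s^{-2}\dot s=0.$$
If $(\dot r,\dot s)\ne(0,0)$ on some interval, the determinant of this system vanishes there, so $r=s$. But then $r^2=s^2=\rho^2+\nu_1\nu_2$ is constant on that interval, a contradiction. So $r$ and $s$ are constant. By \eqref{eq_geometry}, \eqref{eq_radial} and continuity, so are $x,y,\w$, and the triangle rotates uniformly.
\end{proof}

From now on we assume that $\rho$ is not constant and look for a contradiction. Restrict to a time interval on which $\rho>0$ and $\dot\rho\neq0$, and set
$$x+iy=\rho e^{i\phi},\qquad \sigma=\dot\rho/\rho.$$
The argument of $z_2$ is $\psi+\phi$, so the integrals \eqref{eq_integrals} become
\begin{align}
c&=\mu_1\w+\mu_2\rho^2(\w+\dot\phi),\label{eq_momentum}\\
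\mu_2\rho^2\sigma^2&=2(h+U)-\mu_1\w^2-\frac{(c-\mu_1\w)^2}{\mu_2\rho^2}.\label{eq_energy}
\end{align}

\begin{lemma}\label{lem_curve}
The functions $r(t)$ and $s(t)$ satisfy a nonzero polynomial equation with constant coefficients.
\end{lemma}
\begin{proof}
Treat $r,s$ as independent variables, and let $\cR$ be the ring of real rational functions of $r,s$ whose denominators are products of powers of $r$, $s$ and the polynomial $\rho^2$ in \eqref{eq_geometry}. It contains $x,y^2,U,W$, and also
$$A=\frac{x+\nu_2}{r}\,W_r+\frac{x-\nu_1}{s}\,W_s,\qquad B=\frac{W_r}{r}+\frac{W_s}{s},\qquad D=xA+y^2B,$$
where subscripts denote partial derivatives. Along the solution we have $\dot W=A\dot x+By\dot y$, with $\dot x=\sigma x-\dot\phi y$ and $\dot y=\sigma y+\dot\phi x$. Differentiating \eqref{eq_radial} and using \eqref{eq_torque} therefore gives
$$D\sigma=y\left(2m_3(s^{-3}-r^{-3})\,\w+(A-xB)\,\dot\phi\right).$$
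After $\dot\phi$ is eliminated by \eqref{eq_momentum}, this reads $D\sigma=yL(\w)$, where $L$ is a polynomial with coefficients in $\cR$. Likewise \eqref{eq_energy} reads $\sigma^2=E(\w)$, where $E$ is another such polynomial. Hence
$$\Phi(\w):=D^2E(\w)-y^2L(\w)^2$$
vanishes along the solution. The product $\Phi(\w)\Phi(-\w)$ is a polynomial in $\w^2$. Replacing $\w^2$ by $W$ turns it into an element $N\in\cR$ with $N(r(t),s(t))=0$. It remains to check that $N$ is not the zero function.

Evaluate at $(r,s)=(\e,1-\e)$ with $\e>0$ small, keeping $h$ and $c$ fixed. This is the collinear configuration with the third body between the other two and close to the first. There
$$x=\e-\nu_2\ne0,\qquad y^2=0,\qquad \rho^2=x^2>0,\qquad W=m+\frac{m_3}{\e^2}+\frac{m_3}{(1-\e)^2}.$$
Also $A=W_r-W_s=dW/d\e\neq0$, so $D=xA\ne0$. The numbers $\pm\sqrt W$ are real, $W\ge m_3\e^{-2}$ and $U=O(\e^{-1})$. By the formula \eqref{eq_energy} which defines $E$,
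$$\mu_2\rho^2E(\pm\sqrt W)\le 2(h+U)-\mu_1W<0$$
for small $\e$. Consequently $N(\e,1-\e)=D^4E(\sqrt W)E(-\sqrt W)>0$, and the numerator of $N$ is the required polynomial.
\end{proof}

\section{Rigidity proof}\label{sec_proof}
We need one classical fact \cite[Chapter 8, \S2]{Ahl}. An algebraic function $f(\rho)$ can be continued analytically along any path avoiding a certain finite set. For large real $\rho$, each branch which is not identically zero is given by a convergent Puiseux series
$$f=\rho^{\alpha}\left(a_0+a_1\rho^{-1/k}+a_2\rho^{-2/k}+\cdots\right),\qquad a_0\in\C\setminus\{0\},\quad \alpha\in\Q,$$
for some integer $k\ge1$. In particular $\rho f'(\rho)=O(f)$ as $\rho\to+\infty$. Here and below, $O$-estimates refer to absolute values.

\begin{proof}[Proof of Theorem~\ref{th_main}]
By Lemma~\ref{lem_rho}, it suffices to contradict the assumption that $\rho$ is not constant. By Lemma~\ref{lem_curve}, the field $\C(r,s)$ of functions on our time interval has transcendence degree at most one. It contains the nonconstant function $\rho^2$, so $r$ and $s$ are algebraic over $\C(\rho)$. Equations \eqref{eq_geometry}, \eqref{eq_radial}, \eqref{eq_momentum} and \eqref{eq_energy} show in turn that the same is true of $x,y,\w,\dot\phi,\sigma$, and hence of $g=e^{i\phi}=(x+iy)/\rho$.

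Take $\rho$ as the independent variable, so that
$$\dot f=\sigma\rho\,f'(\rho),\qquad \dot\phi=\dot g/(ig).$$
Continue all these algebraic functions along one common path to large positive values of $\rho$. They may become complex. However, with the dot defined by the last display, \eqref{eq_geometry}--\eqref{eq_energy} are identities between analytic functions of $\rho$, so they remain valid. None of $r,s,g$ becomes identically zero. Now let $\rho\to+\infty$.

The estimate $\rho f'=O(f)$, applied to $\w$ and to $g$, gives
$$\dot\w=O(\sigma\w),\qquad \dot\phi=O(\sigma).$$
By the angular momentum equation \eqref{eq_momentum},
$$\w=\frac{c-\mu_2\rho^2\dot\phi}{\mu_1+\mu_2\rho^2}=O(|\sigma|+\rho^{-2}).$$
The energy equation \eqref{eq_energy} then gives $\rho^2\sigma^2=O(1+|U|+|\sigma|^2)$. As $\rho\to\infty$, the term $|\sigma|^2$ is absorbed by the left side, so $\sigma^2=O((1+|U|)/\rho^2)$. Therefore
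\begin{equation}\label{eq_slow}
|\w|^2+|\dot\w|=O\left(\frac{1+|U|}{\rho^2}\right).
\end{equation}

Since $r/s$ has a Puiseux series, either it or its reciprocal has a finite limit. The formulas for $\rho^2$, $y^2$, $\w^2$, $\dot\w^2$ and $U$ are unchanged when $(r,m_1)$ and $(s,m_2)$ are exchanged, so we may assume that $r/s$ has a finite limit. The formula for $\rho^2$ in \eqref{eq_geometry} then forces $|s|\to\infty$. There are two cases.

\smallskip
{\em Case 1: the limit of $r/s$ is not zero.} Then $|r|\to\infty$ too, so $U$ is bounded and \eqref{eq_slow} gives $\w^2\to0$. But \eqref{eq_radial} gives $\w^2=m+O(1/s)\to m>0$, a contradiction.

\smallskip
{\em Case 2: $r/s\to0$.} By \eqref{eq_geometry}, $\rho^2\sim\nu_2s^2$ and $4y^2\sim-s^4$. So \eqref{eq_torque} and \eqref{eq_slow} give, respectively,
$$|\dot\w|\sim\frac{m_3|s|^2}{2|r|^3}\qquad\text{and}\qquad |\dot\w|=O\left(\frac{1+|r|^{-1}}{|s|^2}\right).$$
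Hence $|s|^4=O(|r|^3+|r|^2)=O(|s|^3)$, which is impossible since $|s|\to\infty$.

\smallskip
Thus $\rho$ is constant, and the solution is a relative equilibrium.
\end{proof}

\end{document}
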